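# Compressible operator algebras: a classification without a unit and in infinite dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** An algebra $\mathcal A\subseteq B(H)$ is *projection* (respectively *idempotent*) *compressible* if $E\mathcal AE$ is an algebra for every orthogonal projection (respectively bounded idempotent) $E$. Cramer, Marcoux and Radjavi, and Cramer, classified the unital matrix algebras with these properties and found that the two properties agree. We classify all weak\*-closed compressible algebras, unital or not, on Hilbert spaces of any dimension at least four, and prove the equivalence for weak\*-closed algebras in every dimension. We determine exactly which ranks of projections suffice to test compressibility. We also show that the equivalence fails without a closure assumption.

## 1. Introduction

Throughout, $H$ is a complex Hilbert space, subspaces of $H$ are closed, and algebras need not contain $I$. A *compression* of $\mathcal A$ is a space $P\mathcal AP$ with $P$ an orthogonal projection. Its rank and corank are those of $P$.

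We call the following algebras *basic*:
$$
\begin{aligned}
\mathcal L(M,K)&=\{A: AH\subseteq M,\ AK=0\}, && M,K \text{ any subspaces};\\
\mathcal T(M,K)&=\{A: AH\subseteq M,\ A|_K\in\mathbb CI_K\}, && 0\ne K\subseteq M;\\
\mathcal E(M,\mathcal C)&=\{A: AH\subseteq M,\ A|_M\in\mathcal C\}, && \dim M=2.
\end{aligned}
$$
In the last line, $\mathcal C\subseteq B(M)$ is a two-dimensional algebra containing $I_M$. An algebra is *standard* if it or its adjoint equals $\mathcal J$ or $\mathbb CI+\mathcal J$ for a basic algebra $\mathcal J$.

### Previous results

Cramer, Marcoux and Radjavi [CMR] introduced compressibility and proved that the standard matrix algebras are idempotent compressible. They also classified the unital compressible subalgebras of $M_3$ and proved that the two notions agree for them.

The strongest previous result I know is Cramer's theorem [C, Theorem 7.1.1]. In our terminology it reads: *a unital subalgebra of $M_n$, $n\ge4$, is projection compressible if and only if it is idempotent compressible, if and only if it is standard.* Among non-unital algebras, Cramer treated the singly generated ones.

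In [C, §7.2] he raises three questions. Does the equivalence hold without a unit? What happens in infinite dimensions? Do finite-rank projections suffice to test compressibility there?

### New results

**Theorem A.** *Let $\dim H\ge4$, finite or infinite. For a weak\*-closed algebra $\mathcal A\subseteq B(H)$, the following are equivalent.*

1. *$\mathcal A$ is idempotent compressible.*
2. *$\mathcal A$ is projection compressible.*
3. *Every compression of $\mathcal A$ of corank one is an algebra.*
4. *$\mathcal A$ is standard.*

*Moreover, the weak\* closure of any algebra satisfying (3) is standard. Conditions (1)–(4) are also equivalent when $\dim H=3$ and $I\notin\mathcal A$.*

Dimensions at most two are trivial. With the unital $3\times3$ case from [CMR], we obtain the following.

**Corollary.** *Projection and idempotent compressibility agree for every weak\*-closed algebra on every Hilbert space. In particular, they agree for every subalgebra of every $M_n$.*

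**Theorem B.**

1. *Let $n\ge4$ and $\kappa(n)=\max\{3,\lfloor n/2\rfloor\}$, and fix $k$ with $\kappa(n)\le k\le n-1$. A subalgebra of $M_n$ whose rank-$k$ compressions are all algebras is standard. For every $1\le k<\kappa(n)$ this is false, even for unital algebras.*
2. *Let $\dim H=\infty$. All finite-rank compressions of a linear subspace of $B(H)$ are algebras if and only if its closure in the weak operator topology (WOT) is a standard algebra.*
3. *There is a unital weak\*-closed algebra on $\ell^2$ that is not projection compressible, although all its finite-rank compressions are algebras.*

**Theorem C.**

1. *A norm-closed projection compressible algebra of compact operators is idempotent compressible.*
2. *There is a non-closed algebra $\mathcal A$ of compact operators on $\ell^2$ such that $\mathcal A$ and $\mathbb CI+\mathcal A$ are projection compressible, but neither is idempotent compressible.*

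I do not decide the equivalence for arbitrary norm-closed algebras.

The proofs do not use Cramer's classification, but they borrow some of his ideas. Lemma 3 is a version of the dichotomy in [C, §3]. The reduction to three diagonal blocks, and the use of transitivity and singular values on the off-diagonal block, also come from [C].

### Conventions

We write $[X]$ for the closed linear span, $P_M$ for the projection onto $M$, and $uv^*$ for the operator $z\mapsto\langle z,v\rangle u$. An algebra is *scalar* on an invariant subspace or quotient if all its elements act there as multiples of the identity. An *eigenvector* of an algebra is a common eigenvector of its elements.

An algebra $\mathcal D\subseteq B(H)$ is *transitive* if $[\mathcal Dy]=H$ for every $y\ne0$. Burnside's theorem says that on a nonzero finite-dimensional space the only transitive algebra is $B(H)$.

We use the following facts freely.

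- $\mathcal L(M,K)$ is the weak\*-closed span of the operators $uv^*$ with $u\in M$ and $v\in K^\perp$. Its adjoint is $\mathcal L(K^\perp,M^\perp)$.
- A norm-closed space of operators with ranges in a fixed line $\mathbb Cw$ has the form $\{wa^*:a\in N\}=\mathcal L(\mathbb Cw,N^\perp)$.
- If $P\mathcal AP$ is an algebra, so are $P\mathcal A^*P$ and $P(\mathbb CI+\mathcal A)P$.

## 2. Standard algebras are compressible

We need a dimension-free proof with a norm bound.

**Proposition 1.** *Let $\mathcal A$ be standard, let $A,B\in\mathcal A$, and let $E$ be an idempotent. There is $C\in\mathcal A$ with $ECE=EAEBE$. If $E$ is a projection, one can take $\|C\|\le21\|A\|\|B\|$.*

*Proof.* Put $F=I-E$, and suppose first that $\mathcal A$ is basic. Every operator of the form
$$C=AEB+XAF\tag{1}$$
satisfies $ECE=EAEBE$. We choose $X$ so that $C\in\mathcal A$.

For $\mathcal L(M,K)$, take $X=0$. For $\mathcal T(M,K)$, take $X=\beta I$, where $B|_K=\beta I_K$. Then $CH\subseteq M$ and $C|_K=\beta A|_K$.

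For $\mathcal E(M,\mathcal C)$, let $a,b,z\in B(M)$ be the restrictions of $A,B,AE$, and take $X=(\operatorname{tr}b)I-B$. Then $CH\subseteq M$ and
$$C|_M=\big(zb+bz-(\operatorname{tr}b)z\big)+(\operatorname{tr}b)a-ba.$$
By the polarized Cayley–Hamilton identity for $2\times2$ matrices, the first bracket equals $(\operatorname{tr}z)b+(\operatorname{tr}(zb)-\operatorname{tr}z\operatorname{tr}b)I_M$. Hence $C|_M\in\mathcal C$.

In all three cases $\|C\|\le4\|A\|\|B\|$ when $E$ is a projection.

Now let $\mathcal A=\mathbb CI+\mathcal J$, with $\mathcal J$ basic and $I\notin\mathcal J$. Write $A=\alpha I+A_0$ and $B=\beta I+B_0$ with $A_0,B_0\in\mathcal J$. The map $A\mapsto\alpha$ is a character, so $|\alpha|\le\|A\|$ and $|\beta|\le\|B\|$. If $C_0$ is chosen as above for $A_0,B_0$, then $C=C_0+\alpha B_0+\beta A_0+\alpha\beta I$ works. The remaining cases follow by taking adjoints. ∎

## 3. Compressions of small rank

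**Lemma 2.** *Let $\mathcal A$ be an algebra. If its corank-one compressions are algebras, so are its finite-rank compressions. If $k<\dim H<\infty$ and its rank-$k$ compressions are algebras, so are those of smaller rank.*

*Proof.* Let $P$ have finite rank (less than $k$ in the second case), and fix $A,B\in\mathcal A$. The space
$$\mathcal X=\{X:PAXBP\in P\mathcal AP\}$$
is WOT-closed and contains $I$. It also contains every projection $P'\ge P$ for which $P'\mathcal AP'$ is an algebra, and hence contains $I-P'$.

In the first case, $I-P$ is a strongly convergent sum of such projections $I-P'$ of rank one. In the second case, it is a multiple of the sum of all coordinate projections of rank $\dim H-k$ for an orthonormal basis of $(PH)^\perp$. Thus $P\in\mathcal X$. ∎

**Lemma 3.** *Suppose that the compressions of an algebra $\mathcal A$ of ranks two and three are algebras. If $M$ is invariant, then $\mathcal A$ is scalar on $M$ or on $H/M$.*

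*Proof.* Otherwise there are $A,B\in\mathcal A$ and unit vectors $u\in M$, $v\in M^\perp$ with $Bu\notin\mathbb Cu$ and $A^*v\notin\mathbb Cv$. Neither $Bu$ nor $A^*v$ lies in $[u,v]$, so some unit vector $x\perp u,v$ is orthogonal to neither of them.

Since $\langle\mathcal Au,v\rangle=0$, we have $\langle APBu,v\rangle=0$ both for $P=P_{[u,v]}$ and for $P=P_{[u,v,x]}$. Subtracting gives $\langle Bu,x\rangle\langle x,A^*v\rangle=0$, a contradiction. ∎

Call $(u,v)$ a *bad pair* for an algebra $\mathcal J$ if
$$\langle\mathcal Ju,v\rangle=0,\qquad\langle u,v\rangle\ne0,\qquad\mathcal Ju\ne0,\qquad\mathcal J^*v\ne0.$$
In that case $(v,u)$ is a bad pair for $\mathcal J^*$.

**Lemma 4.** *Let $\mathcal J$ be an algebra.*

*(a) If the rank-two compressions of $\mathcal J$ are algebras, then $\mathcal J$ has no bad pair.*

*(b) Suppose that the rank-three compressions of $\mathbb CI+\mathcal J$ are algebras, and that $\mathcal J^*Z=0$ for a subspace $Z$ with $\dim Z\ge2$. Then $\mathcal J$ has no bad pair with $u,v\perp Z$.*

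*Proof.* (a) Let $(u,v)$ be bad, and choose $A,B\in\mathcal J$ with $Bu\ne0$ and $A^*v\ne0$. Replacing $u,v$ by $u+tBu$ and $v+sA^*v$ preserves the first two conditions in the definition. The expression $\langle B(u+tBu),u+tBu\rangle$ is a polynomial in $t,\bar t$ whose $\bar t$-coefficient is $\|Bu\|^2\neq0$. So we may assume that $\langle Bu,u\rangle\ne0$, and likewise that $\langle A^*v,v\rangle\ne0$.

In particular, $u$ and $v$ are independent. Put $P=P_{[u,v]}$. In the plane $[u,v]$, the nonzero vectors $PBu$ and $PA^*v$ are orthogonal to $v$ and $u$ respectively. Since $u\not\perp v$, they are not orthogonal to each other. Thus $\langle APBu,v\rangle\ne0$, so $PAPBP\notin P\mathcal JP$.

(b) Given such a pair, choose a unit vector $z\in Z$ with $\mathcal J^*v\not\subseteq\mathbb Cz$. Then $(u,v)$ is bad for the restriction of $\mathcal J$ to the invariant subspace $z^\perp$.

Let $P$ be a rank-two projection with $Pz=0$, and put $P'=P+zz^*$. For $A,B\in\mathcal J$, write $P'AP'BP'=P'(cI+C)P'$ with $C\in\mathcal J$. The $(z,z)$ entry gives $c=0$. Since $P'B=PB$, we get $PAPBP=PCP$. So the restriction satisfies the hypothesis of (a), a contradiction. ∎

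**Lemma 5.** *Let $\mathcal J$ be a norm-closed algebra with no bad pair. Suppose that $M=[\mathcal JH]$ is two-dimensional and that $\mathcal J$ is not scalar on $M$. Then $\mathcal J$ is basic.*

*Proof.* If $\mathcal Jy=\mathbb Cw\ne0$, then $y\in\mathbb Cw$. Otherwise we could choose $v\perp w$ with $v\not\perp y$ and $v\not\perp M$, and $(y,v)$ would be bad. A vector space is not the union of two proper subspaces, so for every subspace $Y$,
$$\mathcal JY\subseteq\mathbb Cw\quad\Longrightarrow\quad\mathcal JY=0\ \text{ or }\ Y=\mathbb Cw.\tag{2}$$
Put $\mathcal C=\mathbb CI_M+\mathcal J|_M$, and note that $\mathcal C\mathcal J\subseteq\mathcal J$.

*Case 1: $\mathcal C$ contains a nonzero nilpotent.* Choose an orthonormal basis $e_1,e_2$ of $M$ with $e_1e_2^*\in\mathcal C$, and put $N=[\mathcal J^*e_2]$. Then $e_1a^*\in\mathcal J$ for all $a\in N$, and $\mathcal JN^\perp\subseteq\mathbb Ce_1$.

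Suppose that $\mathcal JN^\perp=0$. Each $A\in\mathcal J$ is then $e_1a^*+e_2b^*$ with $a\in N$ and $b=A^*e_2$. Hence $e_2b^*\in\mathcal J$ for all $b\in N$, and $\mathcal J=\mathcal L(M,N^\perp)$.

Otherwise (2) gives $N=e_1^\perp$ and $\mathcal Je_1=\mathbb Ce_1$. So $\mathcal J|_M$ is upper triangular, and neither diagonal entry vanishes identically. It therefore contains an invertible element, and by Cayley–Hamilton some $G\in\mathcal J$ has $G|_M=I_M$. The operator $(I-G)^*$ is an idempotent with range $M^\perp\subseteq N$. For $A\in\mathcal J$,
$$A(I-G)=e_1a^*+e_2b^*,\qquad a\in M^\perp,\quad b=(I-G)^*A^*e_2,$$
and these vectors $b$ are dense in $M^\perp$. Hence $\mathcal L(M,M)\subseteq\mathcal J$, and
$$\mathcal J=\{A:AH\subseteq M,\ A|_M\in\mathcal C\}.$$
This is $\mathcal E(M,\mathcal C)$ if $\dim\mathcal C=2$, and $\mathcal T(M,\mathbb Ce_1)$ if $\dim\mathcal C=3$.

*Case 2: $\mathcal C$ contains no nonzero nilpotent.* A nonscalar element of $\mathcal C$ then has distinct eigenvalues. Its spectral idempotents $p_1,p_2$ lie in $\mathcal C$, and $p_1\mathcal Cp_2=p_2\mathcal Cp_1=0$. So $\mathcal C$ is the diagonal algebra for some basis $u_1,u_2$ of $M$. Consequently
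$$\mathcal J=\{u_1a_1^*+u_2a_2^*:a_i\in N_i\}$$
for subspaces $N_1\perp u_2$ and $N_2\perp u_1$.

We may assume that $\mathcal Ju_1\ne0$. Applying (2) to $N_2^\perp$ gives $N_2^\perp=\mathbb Cu_1$. Then $\mathcal Ju_2\ne0$, and in the same way $N_1^\perp=\mathbb Cu_2$. Thus $\mathcal J=\mathcal E(M,\mathcal C)$. ∎

## 4. Unital algebras

**Proposition 6.** *Let $\dim H\ge4$, and let $\mathcal A$ be the weak\* closure of an algebra $\mathcal A_0$ containing $I$. Assume one of the following.*

- *(C) The corank-one compressions of $\mathcal A_0$ are algebras.*
- *(R) $\dim H=n<\infty$, and the compressions of $\mathcal A_0$ of rank at most $\kappa(n)$ are algebras.*

*Then $\mathcal A$ is standard.*

*Proof.* The algebras $\mathcal A$ and $\mathcal A_0$ have the same finite-rank compressions. Under either hypothesis those of ranks two and three are algebras (use Lemma 2 for (C)). So Lemmas 3 and 4(b) are available for $\mathcal A$ and $\mathcal A^*$.

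Under (C), let $x$ be a unit vector and $A,B\in\mathcal A_0$. Some element of $\mathcal A_0$ has the same compression to $x^\perp$ as $A(I-xx^*)B$. Subtracting it from $AB$ shows that
$$(Ax)(B^*x)^*+xa^*+bx^*\in\mathcal A_0\quad\text{for some }a,b\in H.\tag{3}$$
Hence, if $T$ is trace class, $\operatorname{tr}(T\mathcal A)=0$ and $Tx=T^*x=0$, then
$$\langle TAx,B^*x\rangle=0.\tag{4}$$
By separate weak\* continuity, (4) holds for all $A,B\in\mathcal A$.

### Step 1. Two scalar blocks

Suppose that $\mathcal A$ is scalar on an invariant subspace $H_1$ and on $H/H_1$. Put $H_3=H_1^\perp$.

If $\dim H_1\le1$, then $\mathcal A=\mathbb CI+\{A\in\mathcal A:AH\subseteq H_1\}$ is standard. The case $\dim H_3\le1$ follows by taking adjoints. So assume that both dimensions are at least two. Let $\chi$ and $\psi$ be the characters by which $\mathcal A$ acts on $H_1$ and $H/H_1$, and put $\mathcal S=\ker\chi\cap\ker\psi$.

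We first find subspaces $M\subseteq H_1$ and $N\subseteq H_3$ such that $\mathcal S\subseteq\mathcal L(M,N^\perp)$ and
$$[\mathcal Sy]=M\quad\text{for all }0\ne y\in N.\tag{5}$$

If $\chi=\psi$, then $\mathcal A=\mathbb CI+\mathcal S$. Take $M=[\mathcal SH]$ and $N=[\mathcal S^*H]$. For $0\ne y\in N$, the subspace $Y=\mathbb Cy+[\mathcal Sy]$ is invariant, and $\mathcal A$ is not scalar on it. By Lemma 3 the elements of $\mathcal S$, being nilpotent, act as zero on $H/Y$. So $M\subseteq Y\cap H_1=[\mathcal Sy]$.

If $\chi\ne\psi$, take $M=H_1$ and $N=H_3$. Choose $G\in\mathcal A$ with $\chi(G)=1$ and $\psi(G)=0$. Then $G=P_M+P_MGP_N$ is an idempotent, and $\mathcal A=\mathbb CI+\mathbb CG+\mathcal S$. For nonzero $y\in N$ and $u\in M$, the subspace
$$Y=\mathbb C(I-G)y+\mathbb Cu+[\mathcal Sy]$$
is invariant, and $G$ is not scalar on it. So $G$ is scalar on $H/Y$. That scalar is zero because $Y+M\ne H$. Hence $M=\mathbb Cu+[\mathcal Sy]$. Since $\dim M\ge2$, we have $\mathcal Sy\ne0$, and choosing $u\in\mathcal Sy$ gives (5).

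Note that (5) implies $[\mathcal S^*m]=N$ for all $0\ne m\in M$.

**Claim.** $\mathcal S=\mathcal L(M,N^\perp)$.

Suppose not. Since $\mathcal S$ is weak\*-closed, there is a trace-class operator $W=P_NWP_M\ne0$ with $\operatorname{tr}(W\mathcal S)=0$. By (5), its rank $r$ satisfies $2\le r\le\infty$. Using singular vectors, identify both $M_0=[W^*H]$ and $N_0=[WH]$ with $\ell^2_r$. Then $W$ becomes $\Delta=\operatorname{diag}(w_1,w_2,\dots)$, with $w_j>0$ and $\sum w_j<\infty$.

Put $g=\operatorname{tr}(WG)$ if $\chi\ne\psi$, and $g=0$ otherwise. We construct a bounded invertible operator $Z$ on $\ell_r^2$ with
$$\operatorname{tr}(Z\Delta)=-g,\qquad\operatorname{tr}(Z^{-1}\Delta)=\bar g.\tag{6}$$
Let $\sigma=\sum_{j>2}w_j$, and consider
$$Z=\begin{pmatrix}a&a^2-\delta\\1&a\end{pmatrix}\oplus tI,\qquad\delta,t\ne0.$$
Equations (6) become
$$a(w_1+w_2)=-g-t\sigma,\qquad a(w_1+w_2)/\delta=\bar g-\sigma/t.$$
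If $g=\sigma=0$, take $a=0$. Otherwise choose $t$ so that both right-hand sides are nonzero, and solve for $a$ and $\delta$.

Define $T$ to be zero on $(M_0\oplus N_0)^\perp$, and on $M_0\oplus N_0$ put
$$T=\begin{pmatrix}Z\Delta&Z\Delta (Z^*)^{-1}\\ \Delta&\Delta (Z^*)^{-1}\end{pmatrix}.$$
Then $P_NTP_M=W$, so $\operatorname{tr}(T\mathcal S)=0$. By (6), $\operatorname{tr}T=0$. When $\chi\ne\psi$, also $\operatorname{tr}(TG)=\operatorname{tr}(Z\Delta)+g=0$. Thus $\operatorname{tr}(T\mathcal A)=0$. The ranges of both $T$ and $T^*$ lie in the graph
$$\Gamma=\{(Z\xi,\xi):\xi\in\ell^2_r\}\subseteq M_0\oplus N_0.$$

Under (R), $\dim\Gamma=r\le\lfloor n/2\rfloor$, so $P_\Gamma\mathcal AP_\Gamma$ is an algebra. It is transitive on $\Gamma$ by (5), because each nonzero vector of $\Gamma$ has nonzero components in both $M$ and $N$. By Burnside's theorem it is $B(\Gamma)$. This is impossible, since $T=P_\Gamma TP_\Gamma\ne0$ annihilates it.

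Under (C), take a unit vector $x=(\xi,-Z^*\xi)$. It is orthogonal to $\Gamma$, and $x=m+y$ with $0\ne m\in M$ and $0\ne y\in N$. By (4), $\langle WAy,B^*m\rangle=0$ for all $A,B\in\mathcal S$. Since $[\mathcal Sy]=M$ and $[\mathcal S^*m]=N$, we get $W=0$, a contradiction.

This proves the claim. So $\mathcal A$ is $\mathbb CI+\mathcal L(M,N^\perp)$ or $\mathbb CI+\mathcal T(H_1,H_1)$.

### Step 2. A nonscalar invariant plane

Suppose that $\mathcal A$ is not scalar on some two-dimensional invariant subspace $M$. By Lemma 3, $\mathcal A=\mathbb CI+\mathcal J$, where $\mathcal J=\{A\in\mathcal A:AH\subseteq M\}$. If $\dim[\mathcal JH]\le1$, then $\mathcal J$ is basic. Otherwise, by Lemma 5, it suffices to exclude a bad pair $(u,v)$ for $\mathcal J$.

If $u\in M$, then $(u,P_Mv)$ is also bad. This contradicts Lemma 4(b) with $Z=M^\perp$.

Suppose that $u\notin M$. Since $v\not\perp M$, the space $\mathcal Ju$ is a line $\mathbb Cw\subseteq M$. The plane $Y=[u,w]$ is invariant, and $\mathcal A$ is not scalar on it. So $\mathcal J$ is scalar on $H/Y$. But $\dim H/Y\ge2$, and the elements of $\mathcal J$ induce operators of rank at most one there. They therefore induce zero, and $M\subseteq Y$. Thus $M=Y$, contradicting $u\notin M$.

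### Step 3. The remaining case

Assume now that neither Step 1 nor Step 2 applies to $\mathcal A$ or to $\mathcal A^*$.

Eigenvectors belonging to different characters would span a nonscalar invariant plane. So the eigenvectors of $\mathcal A$, together with $0$, form a subspace $H_1$ on which $\mathcal A$ is scalar. The analogous statement holds for $\mathcal A^*$. We have $H_1\ne H$, and possibly $H_1=0$.

Take a maximal chain of invariant subspaces properly containing $H_1$, and let $Y$ be its intersection. By Lemma 3, $\mathcal A^*$ is scalar on the orthogonal complement of each member of the chain. It is therefore scalar on $H_3=Y^\perp$. Since Step 1 does not apply, $H_2=Y\ominus H_1\ne0$. By maximality, no invariant subspace lies strictly between $H_1$ and $Y$.

Thus $\pi(A)=P_{H_2}A|_{H_2}$ is a homomorphism, and both $\mathcal D=\pi(\mathcal A)$ and $\mathcal D^*$ are transitive. The ideal
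$$\mathcal I=\{A\in\mathcal A:AH_1=0,\ AH\subseteq Y\}$$
contains all commutators of elements of $\mathcal A$. We show that $\pi(\mathcal I)$ contains a rank-one idempotent $p$.

*Suppose that $\dim H_2\ge2$.* Then $\mathcal D$ contains a nonscalar finite-rank operator. This is clear if $\dim H_2<\infty$. Otherwise (C) holds. Take a unit vector $x\in H_2$. By transitivity and weak\* density, choose $A,B\in\mathcal A_0$ with $\pi(A)x\notin\mathbb Cx$ and $\pi(B)^*x\notin\mathbb Cx$. The image under $\pi$ of the operator (3) has rank at most three, and its compression to $H_2\ominus\mathbb Cx$ is nonzero.

A nonscalar finite-rank operator has a nontrivial eigenspace, so it does not commute with all of $\mathcal D$. Taking a commutator gives a finite-rank operator $0\ne R\in\pi(\mathcal I)$. We now use a classical argument. The algebra $R\mathcal D|_{\operatorname{ran}R}$ is transitive on $\operatorname{ran}R$. By Burnside's theorem, there is $D\in\mathcal D$ such that $RD|_{\operatorname{ran}R}$ is a rank-one idempotent. Then $p=(RD)^2$ is as required.

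*Suppose that $H_2=\mathbb Ce$.* The algebra $\mathcal A$ is not scalar on $Y$. Since Step 1 does not apply, $\mathcal A^*$ is not scalar on $H_1^\perp$. Hence $e$ is an eigenvector of neither $\mathcal A$ nor $\mathcal A^*$. Since Step 2 does not apply, $\dim H_1\ge2$ and $\dim H_3\ge2$.

Let $\chi$ and $\psi$ be the characters of $\mathcal A$ on $H_1$ and $H/Y$, and regard $\pi$ as a character. If $\pi=\psi$, then $(e,e)$ is a bad pair for $\ker\psi$, contradicting Lemma 4(b) with $Z=H_3$. Taking adjoints shows likewise that $\pi\ne\chi$. Choose $A_1\in\ker\chi$ and $A_2\in\ker\psi$ with $\pi(A_i)=1$. Then $A_1A_2\in\mathcal I$, and we take $p=\pi(A_1A_2)=1$.

In either case, choose $G\in\mathcal I$ with $\pi(G)=p$. Relative to $H_1\oplus H_2\oplus H_3$,
$$G=\begin{pmatrix}0&a&b\\0&p&c\\0&0&0\end{pmatrix},\qquad G^3=\begin{pmatrix}a\\I\\0\end{pmatrix}p\begin{pmatrix}0&I&c\end{pmatrix}.$$
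Thus $G^3=uv^*\in\mathcal A$, where $u\notin H_1$ and $v\in H_1^\perp\setminus H_3$. In particular, $u$ is not an eigenvector of $\mathcal A$.

Nor is $v$ an eigenvector of $\mathcal A^*$. If it were, $\mathcal A^*$ would be scalar on its invariant subspace $H_3+\mathbb Cv$. That subspace would equal $H_1^\perp$ by the choice of $Y$, and Step 1 would apply.

Put $M=[\mathcal Au]$ and $K=[\mathcal A^*v]^\perp$. Since $\mathcal A$ is weak\*-closed and contains $uv^*$, it contains $\mathcal L(M,K)$. It is scalar neither on $M$ nor on $H/K$. By Lemma 3 it is scalar on $H/M$ and on $K$.

So $\mathcal A=\mathbb CI+\mathcal J$ with $\mathcal J=\{A\in\mathcal A:AH\subseteq M\}$. If $\mathcal JK=0$, then $\mathcal J=\mathcal L(M,K)$. Otherwise $0\ne K\subseteq M$ and $\mathcal J=\mathcal T(M,K)$. ∎

## 5. Removing the unit

**Proposition 7.** *Let $\dim H\ge3$, and let $\mathcal A$ be a weak\*-closed algebra with no bad pair and with $I\notin\mathcal A$. If $\widetilde{\mathcal A}=\mathbb CI+\mathcal A$ is standard, so is $\mathcal A$.*

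*Proof.* Taking adjoints if necessary, write $\widetilde{\mathcal A}=\mathbb CI+\mathcal J$ with $\mathcal J$ basic. Since $\mathcal T(H,K)=\mathbb CI+\mathcal L(H,K)$, we may assume that $M\ne H$ when $\mathcal J=\mathcal T(M,K)$.

Let $\lambda$ be the character of $\widetilde{\mathcal A}$ with kernel $\mathcal A$. It is weak\*-continuous. If $\lambda(\mathcal J)=0$, then $\mathcal A=\mathcal J$. So assume that $\lambda(\mathcal J)\ne0$.

Suppose that $\mathcal J=\mathcal E(M,\mathcal C)$. The character $\lambda$ vanishes on the square-zero ideal $\mathcal L(M,M)$. So $\lambda(A)=\lambda_0(A|_M)$ for a character $\lambda_0$ of $\mathcal C$, and $\mathcal A|_M=\mathbb Cc$ for a rank-one operator $c$. Choose $0\ne v\in M\ominus cM$, and $u\in M$ with $cu\ne0$ and $\langle u,v\rangle\ne0$. Since $\mathcal A^*v\supseteq M^\perp\ne0$, the pair $(u,v)$ is bad. So this case does not occur.

Thus $\mathcal J$ is $\mathcal L(M,K)$ or $\mathcal T(M,K)$. If $\lambda$ vanishes on $\mathcal L(M,K)$, then $\mathcal J=\mathcal T(M,K)$ and $\lambda$ is the character by which $\widetilde{\mathcal A}$ acts on $K$. In that case $\mathcal A=\mathcal T(K^\perp,M^\perp)^*$ is standard.

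Otherwise $\lambda$ is nonzero on some rank-one element of $\mathcal L(M,K)$, which cannot be nilpotent. After scaling, it is an idempotent $e=uv^*$ with $u\in M$, $v\perp K$ and $\langle u,v\rangle=\lambda(e)=1$. From $eAe=\langle Au,v\rangle e$ we get $\lambda(A)=\langle Au,v\rangle$.

The pair $(u,v)$ is not bad, so $\mathcal Au=0$ or $\mathcal A^*v=0$. Since $\mathcal L(M,K)u=M$ and $\mathcal L(M,K)^*v=K^\perp$, it follows that $M=\mathbb Cu$ or $K=v^\perp$. If $0\ne K\subseteq M\ne H$, this forces $K=M$, contradicting $\langle u,v\rangle=1$. Hence $\mathcal J=\mathcal L(M,K)$. Taking adjoints if necessary, we may assume that $K=v^\perp$. Then
$$\mathcal A=\{\langle m,v\rangle I-mv^*:m\in M\}.$$

If $M=H$, this is $\mathcal T(K,K)$. If $M\ne H$, choose $0\ne v'\perp M$ and $0\ne u'\in K$ with $u'\perp v'$. This is possible because $\dim K\ge2$. Then
$$\langle u+u',v+v'\rangle=1,\qquad\langle\mathcal A(u+u'),v+v'\rangle=0.$$
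The element $I-e\in\mathcal A$ sends $u+u'$ to $u'$, and its adjoint sends $v+v'$ to $v'$. So $(u+u',v+v')$ is bad, a contradiction. ∎

**Proof of Theorem A.** Proposition 1 gives (4)⇒(1), and (1)⇒(2)⇒(3) is trivial.

Let $\mathcal A$ be the weak\* closure of an algebra satisfying (3). By Lemmas 2 and 4(a), $\mathcal A$ has no bad pair. If $\dim H\ge4$, then $\mathbb CI+\mathcal A$ is standard by Proposition 6. If $I\notin\mathcal A$, Proposition 7 then shows that $\mathcal A$ is standard.

It remains to treat $\dim H=3$ with $I\notin\mathcal A$. Put $\mathcal A$ in block triangular form along a maximal chain of invariant subspaces. By Burnside's theorem, each diagonal block is a full matrix algebra or a $1\times1$ zero block. If there were no zero block, the determinant would be a product of nonzero polynomials on $\mathcal A$. Then $\mathcal A$ would contain an invertible element, and hence $I$.

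So there is a unit vector $e$ with $\langle\mathcal Ae,e\rangle=0$. As $(e,e)$ is not bad, we may assume after taking adjoints that $M=[\mathcal AH]\subseteq e^\perp$. If $\dim M\le1$, then $\mathcal A$ is basic. If $M=e^\perp$ and $\mathcal A$ is not scalar on $M$, Lemma 5 applies. In the remaining case,
$$\widetilde{\mathcal A}=\mathbb CI+\{A\in\widetilde{\mathcal A}:AM=0\}=\mathbb CI+\mathcal L(U,M),$$
where $U=\{w:we^*\in\widetilde{\mathcal A}\}$, and Proposition 7 applies. ∎

## 6. Proof of Theorem B

**Sufficiency in (1).** By Lemma 2, $\mathbb CI+\mathcal A$ satisfies (R), so it is standard by Proposition 6. If $I\notin\mathcal A$, apply Lemmas 2 and 4(a) and Proposition 7.

**Sharpness in (1), and part (3).** We use hyperplanes whose annihilator has large rank. These are familiar examples of highly transitive spaces; see [A, DMR].

Let $H=M\oplus N$, and let $W=P_NWP_M$ be trace class, of rank $r\ge2$. Put
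$$\mathcal S=\{A\in\mathcal L(M,M):\operatorname{tr}(WA)=0\},\qquad\mathcal A_W=\mathbb CI+\mathcal S.$$
Then $\mathcal A_W$ is a unital weak\*-closed algebra. No rank-one operator from $M$ to $N$ annihilates $\mathcal S$, so $[\mathcal SH]=M$ and $[\mathcal S^*H]=N$. If $\mathcal A_W$ were projection compressible, the Claim in Step 1 would give $\mathcal S=\mathcal L(M,M)$, which is false.

Now let $P$ be a projection of finite rank less than $r$. If $T=PTP$ annihilates $\mathcal S$, then $P_NTP_M$ is a multiple of $W$ of rank less than $r$, so it is zero. By duality, $P\mathcal SP=P\mathcal L(M,M)P$. Hence $P\mathcal A_WP$ is an algebra.

Taking $r=\infty$ proves (3). Taking $r=\lfloor n/2\rfloor$ proves sharpness for $k<\lfloor n/2\rfloor$.

For $k=2$, take $\mathbb CI+\mathbb CQ$ with $Q$ a rank-two projection. Its rank-two compressions are algebras by Cayley–Hamilton. It violates the conclusion of Lemma 3 on a plane spanned by a vector in $\operatorname{ran}Q$ and a vector in $\ker Q$, so it is not standard.

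**Part (2).** Let $\mathcal B$ be the WOT closure of a linear space $\mathcal V$. The two spaces have the same finite-rank compressions, so Proposition 1 gives one implication.

Conversely, assume that these compressions are algebras. Fix $A,B\in\mathcal B$ and a unit vector $x$, and let $P$ be either $I$ or $I-xx^*$. Let $Q$ run through the directed set of finite-rank projections of rank at least four with $Qx=x$.

Each $Q\mathcal VQ$ is a projection compressible algebra on $QH$, and so is standard by Theorem A. Apply Proposition 1 with the projection $PQ$. It gives $C_Q=QV_QQ$, with $V_Q\in\mathcal V$, such that
$$\|C_Q\|\le21\|A\|\|B\|,\qquad PC_QP=P(QAQ)P(QBQ)P.$$
A subnet of $(C_Q)$ converges in the WOT to some $C$. For fixed vectors $y,z$, eventually $\langle V_Qy,z\rangle=\langle C_Qy,z\rangle$. Hence $C\in\mathcal B$. Passing to the limit gives $PCP=PAPBP$.

The case $P=I$ shows that $\mathcal B$ is an algebra. The other case shows that it satisfies condition (3) of Theorem A. Being weak\*-closed, $\mathcal B$ is standard. ∎

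## 7. Proof of Theorem C

### Part (1)

By the Corollary we may assume that $\dim H=\infty$. The weak\* closure $\mathcal B$ of $\mathcal A$ is standard by Theorem A. The trace class is the dual of the compact operators, so by Hahn–Banach $\mathcal A$ consists of exactly the compact elements of $\mathcal B$. It therefore suffices to show that $C$ in Proposition 1 can be chosen compact when $A$ and $B$ are compact. We may pass to adjoints.

If $\mathcal B$ is basic, formula (1) gives a compact $C$. The same formula handles $\mathbb CI+\mathcal E(M,\mathcal C)$, whose compact elements lie in $\mathcal E(M,\mathcal C)$.

Otherwise $\mathcal B$ is $\mathbb CI+\mathcal L(M,K)$ or $\mathbb CI+\mathcal T(M,K)$. Choose scalars $\alpha,\beta$ with $(A-\alpha I)H\subseteq M$ and $(B-\beta I)K=0$. Then
$$C=(A-\alpha I)E(B-\beta I)+\beta A+\alpha B-\alpha\beta I$$
lies in $\mathcal B$ and satisfies $ECE=EAEBE$. With $F=I-E$, the operator $C+\alpha\beta F$ is compact. So we are done if $\alpha\beta=0$.

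If $\alpha\beta\ne0$, then $A-\alpha I$ and $B-\beta I$ are Fredholm, so $M^\perp$ and $K$ are finite-dimensional. The operator
$$F'=P_{FH\cap M}\,P_{(FK)^\perp}\,F$$
lies in $\mathcal L(M,K)$, satisfies $F'E=0$, and differs from $F$ by a finite-rank operator. Thus $C+\alpha\beta F'$ is the required compact operator. ∎

### Part (2)

Write $\mathfrak S_p$ for the Schatten classes. Hölder's inequality gives $\mathfrak S_6\mathfrak S_6\subseteq\mathfrak S_3$, and shows that $\mathfrak S_6\mathfrak S_3$ and $\mathfrak S_3\mathfrak S_6$ lie in $\mathfrak S_2$.

Let $H=\ell^2\oplus\ell^2$, and put
$$J=\begin{pmatrix}I\\0\end{pmatrix},\qquad L=\begin{pmatrix}I&I\end{pmatrix},\qquad E=JL,\qquad\gamma(X)=LXJ.$$
Since $LJ=I$, the operator $E$ is idempotent, and $Y\mapsto JYL$ is an injective homomorphism. So for a linear space $\mathcal V$, the corner $E\mathcal VE$ is an algebra exactly when $\gamma(\mathcal V)$ is.

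Let $D=\operatorname{diag}(j^{-1/4})$. Then $D\in\mathfrak S_6\setminus\mathfrak S_3$ and $D^2\in\mathfrak S_3\setminus\mathfrak S_2$. Put
$$A=\begin{pmatrix}0&0\\D&0\end{pmatrix},$$
so that $A^2=0$ and $\gamma(A)=D$.

For a projection $Q$ of infinite rank, put
$$\mathcal N_Q=\{X\in\mathfrak S_3(H):(I-Q)X(I-Q)=0\}.$$
We claim that the image of $\gamma(\mathcal N_Q)$ in $\mathfrak S_3/\mathfrak S_2$ has dimension at least $\mathfrak c=2^{\aleph_0}$.

The quotient itself has at least this dimension, because the operators $\operatorname{diag}(j^{-s})$ with $\frac13<s\le\frac12$ are independent modulo $\mathfrak S_2$. The operator $\binom{J^*}{L}$ is invertible, so at least one of $LQ$ and $QJ$ is noncompact. Recall that the identity of $\ell^2$ factors through any noncompact Hilbert space operator. Let $Y\in\mathfrak S_3(\ell^2)$.

- If $ULQV=I$ for bounded $U,V$, then $X=QVYJ^*\in\mathcal N_Q$ and $U\gamma(X)=Y$.
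- If $UQJV=I$ for bounded $U,V$, then $X=JYUQ\in\mathcal N_Q$ and $\gamma(X)V=Y$.

In either case $Y\mapsto\gamma(X)$ induces an injective linear map on $\mathfrak S_3/\mathfrak S_2$. This proves the claim.

There are $\mathfrak c$ projections of infinite rank. Well-order them so that each has fewer than $\mathfrak c$ predecessors. By the claim, we can recursively choose $X_Q\in\mathcal N_Q$ so that $D^2$ and all the operators $\gamma(X_Q)$ are linearly independent modulo $\mathfrak S_2$. Hence there is a linear functional $\varphi$ on $\mathfrak S_3(\ell^2)$ with
$$\varphi(\mathfrak S_2)=0,\qquad\varphi(D^2)=1,\qquad\varphi(\gamma(X_Q))=1\quad\text{for all }Q.$$
Define
$$\mathcal W=\{X\in\mathfrak S_3(H):\varphi(\gamma(X))=0\}\supseteq\mathfrak S_2(H),\qquad\mathcal A=\mathbb CA+\mathcal W.$$

Let $P$ be a projection and $Q=I-P$. For $X,Y\in\mathcal A$ we have $XPY\in\mathbb C\,APA+\mathfrak S_2$. So $P\mathcal AP$ is an algebra provided that $PAPAP\in P\mathcal WP$.

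If $Q$ has finite rank, then $APA=-AQA\in\mathcal W$. In particular, the case $P=I$ shows that $\mathcal A$ is an algebra. If $Q$ has infinite rank, then
$$APA-\varphi(\gamma(APA))X_Q$$
lies in $\mathcal W$ and has compression $PAPAP$. Thus $\mathcal A$ is projection compressible, and so is $\mathbb CI+\mathcal A$.

Finally, $D\in\gamma(\mathcal A)$. Suppose that $D^2\in\gamma(\mathbb CI+\mathcal A)$, so that $D^2=\alpha I+\beta D+Y$ with $Y\in\ker\varphi$. Compactness forces $\alpha=0$, and $D\notin\mathfrak S_3$ forces $\beta=0$. This contradicts $\varphi(D^2)=1$. Hence neither $E\mathcal AE$ nor $E(\mathbb CI+\mathcal A)E$ is an algebra. ∎
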